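\documentclass[oneside,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}[equation]{Algorithm}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OL}{\mathcal{O}_L}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sO}{\widetilde{O}}
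\newcommand{\cost}{\mathsf{T}}

\title[Canonical defining polynomials in almost linear time]{Canonical defining polynomials for $p$-adic fields in almost linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute a canonical defining polynomial for an extension of $p$-adic fields, starting from any {\O}ystein polynomial, in expected time almost linear in the absolute degree. For totally ramified extensions of $\Q_p$ we compute the distinguished polynomial of Gu\`ardia, Jones, Keating, Pauli, Roberts and Roe deterministically in quasi-linear time.
\end{abstract}

\maketitle

\section{Introduction}

An extension of a $p$-adic field has infinitely many defining polynomials, and a table of extensions has to select one of them. Recognizing a field in the table then comes down to computing the selected polynomial from a given one. Gu\`ardia, Jones, Keating, Pauli, Roberts and Roe \cite{polred} do this with their algorithm \texttt{polredpadic}, which underlies the $p$-adic part of the LMFDB \cite{families}. Its input is an {\O}ystein polynomial for an extension $L/K$ of degree $n$, ramification index $e$ and inertia degree $f$. Their bound \cite[Proposition 7.8]{polred} is
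\begin{equation}\label{eq old}
\sO\Bigl(\bigl(q^{f/2}+eq\widehat c+n^2(\widehat c+e_K)+n\widehat c^{\,2}\bigr)\mathsf{M}(\kappa)\Bigr)
\end{equation}
bit operations. Here $\kappa=\F_q$ is the residue field of $K$, $\mathsf{M}(\kappa)$ is the cost of a product in $\kappa$, $e_K$ is the absolute ramification index, and $\widehat c$ is the working precision. For $K=\Q_p$ they deduce the bound $\sO(p^{1+f/2}+n^4p)$. At any precision, \eqref{eq old} is at least quadratic in $n$ and exponential in $f\log q$. We know of no earlier subquadratic bound even for deciding isomorphism, for which the usual tool is Panayi's algorithm (see \cite{PR}).

We remove the exponential terms and lower the exponent of the degree to $1+\varepsilon$. We attach to each extension a \emph{standard} polynomial, which depends only on its isomorphism class. With $N=[L:\Q_p]$, our main result (Theorem \ref{theo main}) is that a Las Vegas algorithm computes this polynomial, an isomorphism to the field it defines, and generators of $\Aut(L/K)$ in an expected
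\[
O\bigl(N^{1+\varepsilon}\log^{2+\varepsilon}p\bigr)
\]
bit operations. The bound holds for every $\varepsilon>0$, uniformly in $K$, $e$ and $f$. The exponent $1$ of $N$ cannot be lowered (Remark \ref{rem final}). The standard polynomial need not be the distinguished polynomial of \cite{polred}, whose definition compares discrete logarithms. For totally ramified extensions of $\Q_p$, however, the same method computes the distinguished polynomial itself, deterministically, in
\[
\sO(n\log p+\log^2p)
\]
bit operations (Theorem \ref{theo Qp}).

As in \cite{polred}, we look up a model of the residue field and a primitive element. For wildly ramified extensions with $f>1$ we add one entry to this table. It depends only on the residue field and can be precomputed in expected time polynomial in $N$. We do not improve the preliminary conversion of an arbitrary polynomial to an {\O}ystein polynomial \cite[Algorithm 3.5]{polred}.

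Like \cite{polred}, we start from the reduction theory of Krasner \cite{Kr37} and Monge \cite{Mo}. That procedure treats one digit at a time, and it follows up to $n$ branches. We avoid the first cost by extending \cite[Theorem 6.9]{polred} from one digit to a long block of digits (Theorem \ref{theo block}). We avoid the second by following a single branch while keeping generators of the stabilizer of the digits already chosen. This stabilizer changes only $O(\log n)$ times. Descending a stabilizer chain in this way is a known technique for matrix groups \cite{Lu,Sch}, and automorphisms of truncated valuation rings go back at least to Deligne \cite{De}. The remaining ingredients are fast composition \cite{KU,KL} and the elliptic models of finite fields of Couveignes and Lercier \cite{CL}.

Section \ref{sec notation} fixes notation and describes the table. Section \ref{sec oystein} lets a group of substitutions act on {\O}ystein polynomials. Section \ref{sec polygon} proves the block theorem, and Section \ref{sec stab} determines the stabilizers. In Section \ref{sec reduction} we define standard polynomials and give the algorithm. Its cost is analyzed in Section \ref{sec complexity}, and Section \ref{sec example} contains an example.

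\section{Setup and notation}\label{sec notation}

Let $K/\Q_p$ be finite, with ramification index $e_K$, inertia degree $f_K$, uniformizer $\pi_K$ and residue field $\kappa=\F_q$. Fix a monic $\nu\in\OK[x]$ of degree $f$ that is irreducible modulo $\pi_K$, and an integer $e\ge2$. (For $e=1$ there is only one extension.) Put
\[
n=ef,\qquad w=v_p(e),\qquad e_L=ee_K,\qquad F=ff_K,\qquad N=e_LF.
\]
The field $\lambda=\kappa[x]/(\overline\nu)$ has $Q=p^F$ elements. We write $\xi$ for the class of $x$ and $\Fr$ for the $q$-th power map of $\lambda$.

The base field is itself given by a $\nu_K$-{\O}ystein polynomial $\varphi_K\in\Z_p[z]$, so that $\OK=\Z_p[z]/(\varphi_K)$ and $\pi_K=\nu_K(z)$. For $\Q_p$ we take $\varphi_K=z-p$ and $\nu_K=z$. Each $a\in\lambda$ has a unique lift $[a]\in\OK[x]$ that is a combination of the $z^ix^j$, $i<f_K$, $j<f$, with coefficients in $\{0,\dots,p-1\}$. We order $\lambda$ lexicographically by these coefficients.

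\subsection*{Weights and digits}
If $\gamma=\sum\gamma_i\nu^i\in\OK[x]$ with $\deg\gamma_i<f$, put
\[
\wt(\gamma)=\min_i\,\bigl(e\,v_K(\gamma_i)+i\bigr),
\]
where $v_K(\gamma_i)$ is the least valuation of a coefficient. This is one of Mac Lane's valuations. Its graded ring is the polynomial ring $\lambda[\pi_K,\nu]$, with $\pi_K$ in degree $e$ and $\nu$ in degree $1$. Let $A$ be the completion of $\OK[x]$, and let $A_t$ be the ideal of elements of weight at least $t$. The ring $A$ is local, with $A/A_1=\lambda$.

A monic $\varphi\in\OK[x]$ of degree $n$ is \emph{{\O}ystein} if $\wt(\varphi-\nu^e)=e$. For $\nu=x$ these are the Eisenstein polynomials. Let $\alpha$ be a root of $\varphi$ and $L=K(\alpha)$. By \cite[\S3]{polred}, $\OL=\OK[\alpha]$, the element $\pi=\nu(\alpha)$ is a uniformizer, and every extension with invariants $e,f$ arises in this way. Let $v$ be the valuation with $v(\pi)=1$, and identify the residue field of $L$ with $\lambda$ by $\overline\alpha=\xi$.

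For $t=ek+i$ with $0\le i<e$ put $\mu_t=\pi_K^k\nu^i$. A polynomial $\gamma$ of degree less than $n$ is uniquely a sum $\sum_{t\ge0}[a_t]\mu_t$. We call $a_t$ the \emph{digit of index $t$} of $\gamma$, or of $\gamma(\alpha)$. The least index of a nonzero digit equals both $\wt(\gamma)$ and $v(\gamma(\alpha))$. It follows that division by $\varphi$ satisfies
\begin{equation}\label{eq div}
\gamma=M\varphi+R,\qquad \wt(R)=v(\gamma(\alpha))\ge\wt(\gamma),\qquad \wt(M)\ge\wt(\gamma)-e .
\end{equation}
So division extends to $A$, and $A/\varphi A=\OL$. We write $R=\gamma\bmod\varphi$.

For $h\ge0$ the \emph{digit at position $h$} of $\varphi$, written $d_h(\varphi)$, is the digit of index $e+h$ of $\varphi-\nu^e$. Two {\O}ystein polynomials agree at all positions below $h$ exactly when they are congruent modulo $A_{e+h}$.

\subsection*{Unramified extensions}
The table for $\lambda$ contains a generator $\zeta$ of $\lambda^\times$. When $f>1$ and $w>0$ it also contains the data constructed in the next lemma, which turn $\Fr$ into a cyclic shift. The construction is a redundant form of the elliptic bases of \cite{CL}. For $f=1$ we put $\bw(a)=a$.

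\begin{lemma}\label{lem word}
Let $f>1$. There are an extension $\KK/\kappa$ of degree $O(\log f)$ and an injective map $a\mapsto\bw(a)=(\bw_j(a))_{j\in\Z/f}$ from $\lambda$ to words over the alphabet $\KK^4$ such that $\bw_j(a)=\bw_0(\Fr^ja)$.
\end{lemma}

\begin{proof}
Let $\KK_0$ be the smallest field of characteristic $p$ with at least $f^2$ elements, and put $\KK=\KK_0\kappa$. By \cite{Ru}, every integer $M\not\equiv1\pmod p$ in the Hasse interval of $\KK_0$ is the order of a cyclic group $E(\KK_0)$, for some elliptic curve $E$. The interval has length at least $4f$, so we may take $M>f$ divisible by $f$. Fix $T\in E(\KK_0)$ of order $f$, and let $C$ denote the subgroup $\langle T\rangle$, also regarded as a divisor.

By Lang's theorem the map $(E/C)(\KK)\to H^1(\KK,\Z/f)$ is onto. Its kernel $E(\KK)/C$ is nonzero. So the fibre $\mathcal Z$ of $E\to E/C$ over some nonzero $\KK$-point is isomorphic, as a torsor, to the spectrum of $\lambda_\KK=\KK[x]/(\overline\nu)$ with the action of $\Fr\otimes1$. The isomorphism is a point $B\in E(\lambda_\KK)$ with $(\Fr\otimes1)B=B+T$. Note that $\mathcal Z$ is disjoint from $C$. Let $u_1,\dots,u_4$ be a basis of $\cL(2(O)+2(T))$, and put
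\[
\bw_j(a)=\Bigl(\Tr_{\lambda_\KK/\KK}\bigl(a\,u_i(B-jT)\bigr)\Bigr)_{1\le i\le4}.
\]
Invariance of the trace gives $\bw_j(a)=\bw_0(\Fr^ja)$.

Riemann--Roch shows that $\cL(D_1)+\cL(D_2)=\cL(\max(D_1,D_2))$ whenever $\min(D_1,D_2)$ has positive degree. Hence the translates of the $u_i$ by $C$ span $\cL(2C)$. Evaluation at $B$ on this space of dimension $2f$ has kernel $\cL(2C-\mathcal Z)$, of dimension $f$. So the $u_i(B-jT)$ span $\lambda_\KK$. The trace form is nondegenerate, so $\bw$ is injective.
\end{proof}

The table stores $\KK$, the embedding of $\kappa$, the point $B$ and the translates of the $u_i$, which is $\sO(F\log p)$ bits. It can be built in expected time polynomial in $p$ and $F$. Indeed, $E$ and $T$ are found by exhaustive search, a random point of $(E/C)(\KK)$ is suitable with probability at least $1/(2f)$, and $B$ is found by factoring. Here $p\le N$, because $w>0$.

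\section{Substitutions in {\O}ystein polynomials}\label{sec oystein}

We need Weierstrass preparation with an error term.

\begin{lemma}\label{lem prep}
Let $\psi$ be {\O}ystein and $\gamma\in A_{e+s}$ with $s\ge1$. Exactly one {\O}ystein polynomial $\psi^*$ generates the ideal $(\psi+\gamma)A$, and
\[
\psi^*\equiv\psi+(\gamma\bmod\psi)\pmod{A_{e+2s}}.
\]
\end{lemma}

\begin{proof}
Write $\gamma=M\psi+R$. By \eqref{eq div}, $M\in A_s$ and $R\in A_{e+s}$, and
\[
\psi+\gamma=(1+M)\Bigl(\psi+R-\frac{MR}{1+M}\Bigr).
\]
Here $\psi+R$ is {\O}ystein and $MR\in A_{e+2s}$. Repeat with $2s$ in place of $s$ and pass to the limit. Two {\O}ystein polynomials generating the same ideal have a common root, so they are equal.
\end{proof}

A \emph{substitution} is an element $b\in A$ with $\wt(\nu(b))=1$. It determines $\sigma_b\in\Aut(\lambda/\kappa)$ and $\omega_b\in\lambda^\times$ by
\[
b\equiv[\sigma_b\xi]\pmod{A_1},\qquad \nu(b)\equiv[\omega_b]\nu\pmod{A_2}.
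\]
The map $\gamma\mapsto\gamma(b)$ induces an automorphism of the graded ring, so it is a weight-preserving automorphism of $A$. The substitutions therefore form a group $\cG$ under composition. Every pair $(\sigma,\omega)$ occurs: take $b=[\sigma\xi]+[\theta]\nu$ and solve a linear equation for $\theta$. The pair determines $b$ modulo $A_2$.

If $\varphi$ is {\O}ystein, then
\[
\varphi(b)\equiv[\omega_b^e]\nu^e+[\sigma_b(d_0(\varphi))]\pi_K\pmod{A_{e+1}}.
\]
By Lemma \ref{lem prep} there is a unique {\O}ystein polynomial $\varphi^b$ with
\begin{equation}\label{eq unit}
\varphi(b)=U\varphi^b,\qquad U\in A^\times,\qquad \overline U=\omega_b^e .
\end{equation}
This defines a right action of $\cG$.

\begin{lemma}\label{lem action}
Let $\varphi,\psi$ be {\O}ystein and $b\in\cG$.
\begin{enumerate}
\item $\varphi$ and $\psi$ define isomorphic extensions if and only if they lie in one $\cG$-orbit.
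\item $d_0(\varphi^b)=\omega_b^{-e}\sigma_b(d_0(\varphi))$.
\item If $\psi\equiv\varphi\pmod{A_{e+h}}$ with $h\ge1$, then $\psi^b\equiv\varphi^b\pmod{A_{e+h}}$ and
\[
d_h(\psi^b)-d_h(\varphi^b)=\omega_b^{\,i-e}\sigma_b\bigl(d_h(\psi)-d_h(\varphi)\bigr),\qquad i=h\bmod e .
\]
\item $\wt(\varphi^b-\varphi)=v(\varphi(b(\alpha)))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $x\mapsto b$ is an isomorphism $A/\varphi A\to A/\varphi^bA$. Conversely, an isomorphism $A/\varphi A\to A/\psi A$ sends $x$ to a polynomial $b$ with $\nu(b)$ a uniformizer. Then $b\in\cG$ and $\varphi^b=\psi$. This proves (1). Statement (2) follows from the congruence preceding \eqref{eq unit}. For (3), apply Lemma \ref{lem prep} to $\psi(b)/U=\varphi^b+(\psi-\varphi)(b)/U$, using $\mu_{e+h}(b)\equiv[\omega_b^i]\mu_{e+h}\pmod{A_{e+h+1}}$. For (4), evaluate \eqref{eq unit} at $\alpha$ and note that $\deg(\varphi^b-\varphi)<n$.
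\end{proof}

Replacing $b$ by $b\bmod\varphi^b$ does not change $\varphi^b$, since $\varphi(b)$ remains divisible by $\varphi^b$. So a product of substitutions can always be reduced modulo the polynomial that it produces.

\section{Ramification polygons}\label{sec polygon}

Let $\partial_j$ be the $j$-th Hasse derivative, and let $\rho(x)=\varphi(\alpha+\pi x)/\pi^e=\sum\rho_jx^j$ be the ramification polynomial. Then
\begin{equation}\label{eq rho}
v(\rho_j)=\wt(\partial_j\varphi)-e+j\qquad(1\le j\le n).
\end{equation}
For real $m\ge0$ put $H(m)=\min_{j\ge1}(v(\rho_j)+jm)$. By \cite[\S4]{polred}, $H$ is $e$ times the Hasse--Herbrand function, so it depends only on $L/K$. It is concave and piecewise linear with $H(0)=0$. Its slopes are powers of $p$, decreasing from $p^w$ to $1$. The at most $w$ positive points where the slope changes are the \emph{breaks}.

Put $J=v(\rho_1)$. The bound on the different \cite[III \S6]{Se} gives $J\le we_L$. The largest break $r$ satisfies $J+r=H(r)\ge pr$, so $r\le we_L$.

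\begin{lemma}\label{lem ppart}
If $j_0$ is the largest power of $p$ dividing $j$, then $v(\rho_j)\ge v(\rho_{j_0})$.
\end{lemma}

\begin{proof}
We have $\partial_{j-j_0}\partial_{j_0}=\binom{j}{j_0}\partial_j$, and the binomial coefficient is prime to $p$. By the Leibniz rule, $\partial_k$ lowers weights by at most $k$. Now use \eqref{eq rho}.
\end{proof}

The next theorem describes the effect of a substitution on a whole block of digits. The block grows with the distance from the breaks.

\begin{theorem}\label{theo block}
Let $m\ge1$ be an integer that is not a break. Let $r<m<r'$ be its neighbours among $0$, $\infty$ and the breaks, let $P$ be the slope of $H$ at $m$, and put $\Delta=\min(m-r,r'-m)$. For every $Z\in A_{m+1}$,
\[
\wt\Bigl(\varphi^{x+Z}-\varphi-\bigl((\partial_P\varphi)Z^P\bmod\varphi\bigr)\Bigr)\ge e+H(m)+P\Delta/2 .
\]
\end{theorem}

\begin{proof}
We have $\varphi(x+Z)=\varphi+\gamma$ with $\gamma=\sum_{j\ge1}(\partial_j\varphi)Z^j$. By \eqref{eq rho} the $j$-th term has weight at least $e+v(\rho_j)+jm\ge e+H(m)$. Lemma \ref{lem prep} gives
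\[
\varphi^{x+Z}\equiv\varphi+(\gamma\bmod\varphi)\pmod{A_{e+2H(m)}},
\]
and $H(m)\ge Pm\ge P\Delta$ by concavity. It remains to show that $v(\rho_j)+jm\ge H(m)+P\Delta/2$ for $j\ne P$.

If $P\mid j$, then $j\ge2P$ and
\[
v(\rho_j)+jm\ge H(r)+j(m-r)=H(m)+(j-P)(m-r).
\]
If $P\nmid j$, then $j_0\le P/2$ and $r'$ is finite. By Lemma \ref{lem ppart},
\[
v(\rho_j)+jm\ge v(\rho_{j_0})+j_0m\ge H(r')-j_0(r'-m)=H(m)+(P-j_0)(r'-m).\qedhere
\]
\end{proof}

\subsection*{Three kinds of positions}
For $h\ge1$ let $m(h)$ be the least integer $m$ with $H(m)\ge h$, so that $1\le m(h)\le h$. With $m=m(h)$, we call the position $h$
\begin{itemize}
\item \emph{free} if $H(m)>h$;
\item \emph{regular} if $H(m)=h$ and $m$ is not a break;
\item \emph{critical} if $H(m)=h$ and $m$ is a break.
\end{itemize}
Every position $h\ge\widehat h:=2we_L+1$ is regular, because $h=H(h-J)$ and $h-J$ exceeds all breaks.

If $h=H(m)$, let $S_h(\theta)$ be the residue of $\varphi\bigl(\alpha+[\theta](\alpha)\pi^{m+1}\bigr)/\mu_{e+h}(\alpha)$. Up to a nonzero factor, $S_h$ is the additive residual polynomial of \cite[Definition 6.5]{polred}. Its exponents are the $j$ attaining the minimum in $H(m)$. These are powers of $p$ by Lemma \ref{lem ppart}, and the extreme ones are the two slopes of $H$ at $m$. Let $V_h$ and $W_h$ be the kernel and image of $S_h$ on $\lambda$. At a free position put $V_h=W_h=0$.

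At a regular position $V_h=0$ and $W_h=\lambda$. At a critical position $\#V_h=\#(\lambda/W_h)$ is at most the ratio of the two slopes. Hence
\begin{equation}\label{eq V}
\prod_h\#V_h\le p^w .
\end{equation}

\section{Stabilizers}\label{sec stab}

Fix $\varphi$ and $h\ge1$, and put $m=m(h)$. Define
\[
\cG_h=\{b\in\cG:\varphi^b\equiv\varphi\bmod A_{e+h}\},\qquad I_t=\varphi A+A_t,\qquad \cU_m=x+I_{m+1}.
\]
By Lemma \ref{lem action}(3), $\cG_h$ is a group that depends only on $d_0(\varphi),\dots,d_{h-1}(\varphi)$. It acts on the possible next digits $a\in\lambda$ by
\begin{equation}\label{eq affine}
a\cdot b=d_h(\varphi^b)+\omega_b^{\,i-e}\sigma_b\bigl(a-d_h(\varphi)\bigr),\qquad i=h\bmod e .
\end{equation}
This action also depends only on the first $h$ digits, since $a\cdot b=d_h(\psi^b)$ for any $\psi$ that has those digits and $d_h(\psi)=a$.

For $t\le e+h$ the ideal $I_t$ likewise depends only on the first $h$ digits. So $\cG_h$ acts on $A/I_t=\OL/\pi^t$. This covers $t=m+1$ and $t=m+2$. If $b\in\cU_m$, then $v(\varphi(b(\alpha)))\ge e+H(m)$, so $\cU_m\subseteq\cG_{H(m)}$ by Lemma \ref{lem action}(4). Thus $\cU_m$ is the kernel of the action of $\cG_h$ on $A/I_{m+1}$. Put
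\[
G_h=\cG_h/\cU_m,
\]
and let $G_h^0$ be the subgroup on which $\sigma_b=1$. Products in $G_h$ can be computed modulo $\varphi$.

\begin{proposition}\label{prop exact}
The orbits of $\cU_m$ on $\lambda$ are the cosets of $W_h$, so $G_h$ acts on $\lambda/W_h$. There is an exact sequence
\[
1\to V_h\to G_{h+1}\to\operatorname{Stab}_{G_h}\bigl(d_h(\varphi)+W_h\bigr)\to1,
\]
in which $\theta\in V_h$ maps to $x+[\theta]\nu^{m+1}$. Moreover $\#G_h^0\le e$ and $\#G_h\le n$. For $h\ge\widehat h$, reduction modulo $\pi^{m+1}$ identifies $\Aut(L/K)$ with $G_h$.
\end{proposition}

\begin{proof}
Elements of $\cU_m$ have $\sigma_b=1$ and $\omega_b=1$, so they act by translations. If $h$ is free, then $\cU_m\subseteq\cG_{h+1}$ acts trivially and $m(h+1)=m$. The sequence is then clear.

Otherwise $m(h+1)=m+1$, and $\theta\mapsto x+[\theta]\nu^{m+1}$ is an isomorphism from $(\lambda,+)$ to $\cU_m/\cU_{m+1}$. Evaluating \eqref{eq unit} at $\alpha$ shows that the class of $\theta$ translates by $S_h(\theta)$. Since $\cG_{h+1}$ is the stabilizer of $d_h(\varphi)$ in $\cG_h$, the sequence follows.

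By Lemma \ref{lem action}(2), $G_1$ consists of the pairs $(\sigma,\omega)$ with $\omega^e=\sigma(d_0)/d_0$. So $G_1^0$ has order $e_0:=\gcd(e,Q-1)\le e/p^w$, and its index is at most $f$. The bounds now follow from \eqref{eq V}.

For $h\ge\widehat h$ the maps $G_{h+1}\to G_h$ are bijective. An element of the inverse limit is an $\OK$-automorphism of $\OL$. Conversely, every such automorphism is given by some $b$ with $\varphi^b=\varphi$.
\end{proof}

\subsection*{Generating sequences}
A \emph{generating sequence} for $G_h$ consists of $g_0,\dots,g_l\in\cG_h$ and positive integers $o_0,\dots,o_l$ with the following properties. The subgroups $G^{(j)}=\langle g_j,\dots,g_l\rangle$ of $G_h$ satisfy $G^{(0)}=G_h$ and $G^{(1)}=G_h^0$. Each $G^{(j+1)}$ is normal of index $o_j$ in $G^{(j)}$, where $G^{(l+1)}=1$. Finally, $\sigma_{g_0}=\Fr^{f/o_0}$.

The usual stabilizer construction for polycyclic groups \cite[Chapter 8]{HEO} turns such a sequence into one for $G_{h+1}$. Let $k_j\ge1$ be least such that $g_j^{k_j}u_j$ fixes $d_h(\varphi)+W_h$ for some $u_j\in G^{(j+1)}$. The intersection of the stabilizer with $G^{(j)}$ has image $\langle g_j^{k_j}\rangle$ in the cyclic group $G^{(j)}/G^{(j+1)}$. So the elements $g_j^{k_j}u_j$, with indices $o_j/k_j$, form a generating sequence for the stabilizer. Correct each of them by an element of $\cU_m$ so that it fixes $d_h(\varphi)$, and append an $\F_p$-basis of $V_h$, with indices $p$. By Proposition \ref{prop exact} the result is a generating sequence for $G_{h+1}$. We shall start with $l=1$, so $l\le w+1$ throughout.

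\section{Reduction}\label{sec reduction}

We choose a \emph{preferred} element in each orbit of $\cG$ on the digits at position $0$, and in each orbit of $\cG_h$ on the digits at position $h\ge1$. The choice may depend on the orbit, on the earlier digits and on the table, but on nothing else. At regular and critical positions we prefer the least element of the orbit. At a regular position this is $0$.

\subsection*{Zeroth reduction step}
At position $0$ we prefer the element $\zeta^t$ of the orbit with least $t\ge0$, as in \cite[Condition 6.4]{polred}. By Lemma \ref{lem action}(2), $t$ is the least of the residues $q^j\log_\zeta d_0\bmod e_0$. A substitution that reaches $\zeta^t$ is found by extracting one $e$-th root in $\lambda$.

Suppose now that $d_0=\zeta^t$, and let $k\ge1$ be least with $q^kt\equiv t\pmod{e_0}$. Let $g_0$ have $\sigma=\Fr^k$ and $\omega^e=\sigma(d_0)/d_0$. Let $g_1$ have $\sigma=1$ and $\omega=\zeta^{(Q-1)/e_0}$. With $o_0=f/k$ and $o_1=e_0$, this is a generating sequence for $G_1$.

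\subsection*{Free positions}
Here an orbit $\Omega$ may have $n$ elements, each of $F\log p$ bits, so we must choose one without listing them. Let $\Gamma$ be the group of affine maps of $\lambda$ induced by $G_h^0$, and put $s=\#\Gamma\le e$. With $\sigma=\sigma_{g_0}$, $i=h\bmod e$ and $\chi=\omega_{g_0}^{\,i-e}$, define
\begin{align*}
\Pi(X)&=\prod_{\gamma\in\Gamma}(X-0\cdot\gamma),& \tau(y)&=\chi^s\sigma(y)+\Pi(0\cdot g_0),\\
D(y)&=\tau(y)-y,& \Theta(y)&=d_0^{\,s(i-e)}D(y)^e .
\end{align*}

\begin{lemma}\label{lem free}
The fibres of $\Pi$ on $\lambda$ are the $\Gamma$-orbits, and
\[
\Pi(a\cdot g_0)=\tau(\Pi(a)),\qquad D(\tau y)=\chi^s\sigma(D(y)),\qquad \Theta(\tau y)=\sigma(\Theta(y)).
\]
On a cycle of $\tau$, the map $D$ takes each value at most $p$ times.
\end{lemma}

\begin{proof}
The polynomial $\Pi$ is a constant multiple of $\prod_\gamma(X\cdot\gamma)$, so it is $\Gamma$-invariant. Hence $\Pi(X)-\Pi(Y)$ has the $s$ distinct roots $Y\cdot\gamma$ over $\lambda(Y)$, and it equals $\prod_\gamma(X-Y\cdot\gamma)$. This gives the first claim. As $g_0$ normalizes $\Gamma$, it also gives
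\[
\Pi(a\cdot g_0)-\Pi(0\cdot g_0)=\prod_\gamma\bigl(a\cdot g_0-0\cdot\gamma g_0\bigr)=\chi^s\sigma(\Pi(a)).
\]
The second identity is immediate from the form of $\tau$. The third follows from it and from $\omega_{g_0}^e=\sigma(d_0)/d_0$.

Let $j$ be the period of the sequence $D(y),D(\tau y),\dots$, and put $y'=\tau^jy-y$. The equality $D(\tau^jy)=D(y)$ says that $\chi^s\sigma(y')=y'$. So $\tau$ commutes with translation by $y'$, and $\tau^{pj}y=y+py'=y$. By the second identity, the values of $D$ within one period are distinct. This proves the last claim.
\end{proof}

We prefer the $a\in\Omega$ for which the tuple
\begin{equation}\label{eq tuple}
\bigl(\bw(\Theta(\Pi(a))),\ D(\Pi(a)),\ \Pi(a),\ a\bigr)
\end{equation}
is lexicographically least. The condition $\sigma_{g_0}=\Fr^{f/o_0}$ determines the coset $g_0G_h^0$. By Lemma \ref{lem free} it therefore determines $\tau$ on $\Pi(\Omega)$. So the choice does not depend on the generating sequence.

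\subsection*{Standard polynomials}

\begin{definition}
An {\O}ystein polynomial is \emph{standard} if each of its digits is the preferred element of its orbit.
\end{definition}

\begin{proposition}\label{prop standard}
Each extension of $K$ with invariants $e,f$ is defined by exactly one standard polynomial. Its digits at positions $h\ge\widehat h$ are zero.
\end{proposition}

\begin{proof}
Move the digits to their preferred values in turn, using $\cG_h$ at position $h$. For $h\ge\widehat h$ the preferred value is $0$, and it is reached by a substitution $x+[\theta]\nu^{m(h)+1}$. These tend to $x$, so the product converges.

Suppose that $\varphi$ and $\varphi^b$ are standard and first differ at position $h$. Then $h>0$ and $b\in\cG_h$. The two digits lie in one orbit and both are preferred, which is a contradiction.
\end{proof}

\subsection*{Main algorithm}
The first algorithm sets all regular digits between two critical positions to zero.

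\begin{algorithm}[\texttt{clear}]\label{alg clear}\leavevmode\\
Input: an {\O}ystein polynomial $\varphi$ and $1\le h\le h^*\le\widehat h$, with no critical position in $[h,h^*)$.\\
Output: $u\in\cU_{m(h)}$ and $\varphi^u$, whose digits at the regular positions in $[h,h^*)$ are $0$.

Put $m\gets m(h)$. While $H(m)<h^*$:
\begin{enumerate}
\item with $P,\Delta$ as in Theorem \ref{theo block}, put $\delta\gets\min(\lceil\Delta/2\rceil,e_L/P)$ and $t\gets e+H(m)$;
\item put $\beta\gets(\partial_P\varphi)(\alpha)\pi^{P(m+1)}$, and let $\gamma\in\OL$ be the sum of the terms of index at least $t$ in $(\varphi-\nu^e)(\alpha)$;
\item find $y\in\OL$ such that the digits of $\gamma+\beta y^P$ of indices $t,t+P,\dots,t+(\delta-1)P$ vanish;
\item with $Z=y\nu^{m+1}\bmod\varphi$, put $\varphi\gets\varphi^{x+Z}$ and $m\gets m+\delta$.
\end{enumerate}
Return the product $u$ of the substitutions used, and the final polynomial.
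\end{algorithm}

Here $v(\beta)=t$, and step (3) is solved in Lemma \ref{lem cost clear}. Since $\delta-1<\Delta/2$, no break lies in $[m,m+\delta-1]$. By Theorem \ref{theo block}, one pass makes the digits at $H(m),\dots,H(m+\delta-1)$ zero and keeps those below $H(m)$. So the output is as stated.

\begin{algorithm}[\texttt{standardize}]\label{alg main}\leavevmode\\
Input: an {\O}ystein polynomial $\varphi$.\\
Output: the standard polynomial of $L/K$ and a generating sequence for $\Aut(L/K)$.
\begin{enumerate}
\item compute $H$; apply the zeroth reduction step, obtaining a generating sequence $(g_j)$ for $G_1$; put $h\gets1$;
\item let $h^*$ be the least critical position $\ge h$, or $\widehat h$ if there is none; replace $\varphi$ by the polynomial returned by \texttt{clear}$(\varphi,h,h^*)$;
\item for each $j$, let $u_j$ be returned by \texttt{clear}$(\varphi^{g_j},h,h^*)$ and put $g_j\gets g_j\circ u_j$;
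\item put $h\gets\min\bigl(h^*,\ \min_j\wt(\varphi^{g_j}-\varphi)-e\bigr)$; if $h=\widehat h$, set the digits of $\varphi$ at positions $\ge\widehat h$ to zero and return $\varphi$ and $(g_j)$;
\item move $d_h(\varphi)$ to the preferred element of its orbit by an element of $\cG_h$; replace $(g_j)$ by a generating sequence for $G_{h+1}$; put $h\gets h+1$ and go to (2).
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop correct}
Algorithm \ref{alg main} is correct, and it executes step $(5)$ at most $w+\log_2n$ times.
\end{proposition}

\begin{proof}
We show that on entry to step (2), the digits below $h$ are preferred and $(g_j)$ is a generating sequence for $G_h$. This holds after step (1). Steps (2) and (3) change neither those digits nor the classes of the $g_j$ in $G_h$.

Let $h'$ be the new value of $h$ in step (4). No position $k\in[h,h')$ is critical, so each map $G_{k+1}\to G_k$ is injective. Their composite is onto, because the $g_j$ lie in $\cG_{h'}$. Hence all these maps are bijective, and $(g_j)$ is a generating sequence for $G_{h'}$. At a free position $k\in[h,h')$ the whole group fixes $d_k(\varphi)$, so this digit is preferred. At a regular one the digit is $0$. Step (5) now restores the claim at $h'+1$. Propositions \ref{prop exact} and \ref{prop standard} show that the output is correct.

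There are at most $w$ critical positions. If $h'<h^*$, then $h'$ is not regular, since $\varphi$ and all $\varphi^{g_j}$ vanish at the regular positions in $[h,h^*)$. So $h'$ is free and its orbit has more than one element, and step (5) at least halves the group. The initial order is at most $fe_0$, and by \eqref{eq V} the total growth is by a factor of at most $p^w$. So this happens at most $\log_2n$ times.
\end{proof}

Put $\widehat m=m(\widehat h)$. The product of all substitutions applied to $\varphi$ differs by an element of $\cU_{\widehat m}$ from one that yields the standard polynomial exactly. So it gives an isomorphism modulo $\pi^{\widehat m+1}$, and by Proposition \ref{prop exact} this precision determines the isomorphism. We output isomorphisms and automorphisms in this form.

\section{Complexity}\label{sec complexity}

Let $\varepsilon>0$ be arbitrary and put $\cost=N^{1+\varepsilon}\log^{2+\varepsilon}p$. The symbol $\sO$ hides powers of $\log(N\log p)$. These are absorbed by decreasing $\varepsilon$.

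We work modulo $p^c$ with $c=2w+3$. The algorithms only inspect digits of index less than $e+\widehat h+e_L\le ce_L$. No precision is lost: by Lemma \ref{lem prep}, changing $\varphi$ or $b$ modulo $A_{ce_L}$ changes $\varphi^b$ only modulo $A_{ce_L}$.

We use standard fast arithmetic \cite{GG}. For $k\le e_K$ we represent $\OK/\pi_K^k$ as $\F_p[z]/(\overline\nu_K^k)$, and for larger $k$ we work modulo $p^{\lceil k/e_K\rceil}$. Arithmetic in $\OL/\pi_K^k$ and conversion to and from digits then cost $\sO(kn\log q)$.

\subsection*{Composition}
We use the following results.
\begin{itemize}
\item For fixed $k$, a polynomial over $\Z/r$ in $k$ variables with individual degrees less than $d$ can be evaluated at $M$ points in $O((d^k+M)^{1+\varepsilon}\log^{1+\varepsilon}r)$ bit operations \cite[\S4]{KU}.
\item Let $\ell$ be a linear form on $\KK[x]/(\psi)$, where $\KK$ is a finite field and $\deg\psi=d$. For any element $b$, the values $\ell(b^i)$, $i<d$, can be computed in $O(d^{1+\varepsilon}\log^{1+\varepsilon}\#\KK)$ bit operations \cite[\S7]{KU}.
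\item Over any commutative ring, polynomials of degree less than $d$ can be composed modulo $x^d$ in $\sO(d)$ ring operations \cite[Theorem 1]{KL}.
\end{itemize}
The next lemma is the composition algorithm of \cite{KU}. We recall the argument because our rings may have too few interpolation points.

\begin{lemma}\label{lem comp}
Let $R$ be a quotient of $(\Z/r)[z]$ by a monic polynomial. If $\gamma,b,\psi\in R[x]$ have degree at most $d$ and $\psi$ is monic, then $\gamma(b)\bmod\psi$ can be computed in $O(d^{1+\varepsilon}\log^{1+\varepsilon}\#R)$ bit operations.
\end{lemma}

\begin{proof}
Fix a large $k$ and let $d'=\lceil(d+1)^{1/k}\rceil$. Write $\gamma(x)=\widetilde\gamma(x,x^{d'},\dots,x^{d'^{k-1}})$ with individual degrees less than $d'$, and put $b_i=b^{d'^i}\bmod\psi$. It suffices to compute $\widetilde\gamma(b_0,\dots,b_{k-1})$ after lifting all coefficients to $\Z[z]$. This polynomial has degree $O(dd')$ in $x$, and each of its coefficients occupies $O(d'^2\log d\log\#R)$ bits. Eliminate $z$ by Kronecker substitution. Then evaluate at $x=0,1,2,\dots$ and interpolate, modulo a large enough power of a prime exceeding the degree in $x$. The first result above gives the bound, up to a factor $d^{O(1/k)}$.
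\end{proof}

\begin{lemma}\label{lem cost subst}
The polynomial $\varphi^b$ can be computed by $O(\log N)$ modular compositions of degree $O(n)$ over $\OK/p^c$ and $\sO(N\log p)$ further bit operations. In particular it costs $O(\cost)$.
\end{lemma}

\begin{proof}
Start from $\psi=\nu^e+[d_0(\varphi^b)]\pi_K$, given by Lemma \ref{lem action}(2). Suppose that $\psi\equiv\varphi^b\pmod{A_{e+s}}$. By \eqref{eq unit} and \eqref{eq div}, $\varphi(b)=M\psi+R$ with $M$ a unit and $R\in A_{e+s}$. Both $R$ and $M\bmod\psi$ can be read from $\varphi(b)\bmod\psi^2$. By Lemma \ref{lem prep}, replacing $\psi$ by $\psi+(R/M\bmod\psi)$ doubles $s$.
\end{proof}

\subsection*{The residue field}
A \emph{residue operation} is an arithmetic operation or comparison in $\lambda$, or the application of an automorphism of $\lambda$. We first compute $z^{p^{2^j}}$ and $\xi^{p^{2^j}}$ for $2^j\le F$, by one $p$-th power and repeated composition. By Lemma \ref{lem comp}, applied over $\F_p$ and over $\kappa$, this costs $O(\cost)$, and each residue operation then costs $O(F^{1+\varepsilon}\log^{1+\varepsilon}p)$. So $\sO(e_L\log p)$ residue operations cost $O(\cost)$.

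The following lemma adapts the method of Kaltofen and Shoup \cite{KS}. It is the only place where the algorithm uses randomness.

\begin{lemma}\label{lem roots}
Let $\Psi(Y)$ be $Y^e-a$, or $S(Y)-a$ with $S\ne0$ additive of degree at most $p^w$. All roots of $\Psi$ in $\lambda$ can be found in an expected $\sO(e\log p)$ residue operations.
\end{lemma}

\begin{proof}
The $p$-th power map of $\lambda[Y]/(\Psi)$ is semilinear. In the first case it sends monomials to multiples of monomials. In the second it preserves the span of $1,Y,Y^p,\dots$, which has dimension at most $w+1$. Repeated squaring of this map gives $Y^Q$ and $T_\theta=\sum_{j<F}(\theta Y)^{p^j}$ modulo $\Psi$, for any $\theta\in\lambda$, in $\sO(e)$ residue operations.

Replace $\Psi$ by $\gcd(\Psi,Y^Q-Y)$. For random $\theta\in\lambda$ and $t\in\F_p$, the values of $T_\theta+t$ at the roots are uniform in $\F_p$ and pairwise independent. Split the current factors by gcds with $T_\theta$ if $p=2$, and with $(T_\theta+t)^{(p-1)/2}-1$ otherwise. Any two roots are separated with probability at least $1/3$, so an expected $O(\log e)$ rounds suffice.
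\end{proof}

\begin{lemma}\label{lem cost word}
The word $\bw(a)$ can be computed in $O(F^{1+\varepsilon}\log^{1+\varepsilon}p)$ bit operations.
\end{lemma}

\begin{proof}
Embed $a$ in $\lambda_\KK$ by $f$ modular compositions over $\F_p$. Let $X,Y$ be Weierstrass coordinates on $E$. Each translate of $u_i$ has the form $(R_0(X)+R_1(X)Y)/R_2(X)$ with bounded degrees, where $R_2$ is the product of $(X-X(P))^2$ over the nonzero poles $P$ of the translate. As $\mathcal Z$ is disjoint from $C=-C$, the element $R_2(X(B))$ is a unit. So it suffices to evaluate the linear form $\ell(R)=\Tr(a'R(X(B)))$, for $a'=a$ and for $a'=aY(B)$, on $O(f)$ fractions $R_{(j)}$ of bounded degree.

Let $R^*$ be the product of their denominators. The second result quoted above gives $\ell(X^i/R^*)$ for all $i=O(f)$. The linear map $(c_j)\mapsto R^*\sum c_jR_{(j)}$ is computed by a product tree in $\sO(f)$ operations. By the transposition principle \cite[Theorem 13.20]{BCS}, its transpose has the same cost. The transpose sends the values $\ell(X^i/R^*)$ to the values $\ell(R_{(j)})$.
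\end{proof}

\subsection*{Reduction}
Step (3) of \texttt{clear} is a triangular system. We solve it by divide and conquer, as in relaxed power series arithmetic \cite{Ho}.

\begin{lemma}\label{lem cost clear}
Algorithm \ref{alg clear} makes $O(\log^2N)$ passes. In each pass, step $(3)$ takes $O(e_L)$ residue operations and $\sO(N\log p)$ further bit operations. The total cost is $O(\cost)$.
\end{lemma}

\begin{proof}
A pass with $\delta=e_L/P$ raises $H(m)$ by $e_L$, so there are $O(w+1)$ such passes. Any other pass multiplies $m-r$ by at least $3/2$ or halves $r'-m$, and it raises $m$ by at least $1$. So there are $O(\log N)$ of them in each of the at most $w+1$ intervals $(r,r')$.

Consider step (3), where $v(\beta)=t\le v(\gamma)$ and $P\delta\le e_L$. If $\delta=1$, the residue of $y$ is the $P$-th root of the residue of $-\gamma/\beta$. Otherwise write $\delta=\delta_1+\delta_2$ and find a solution $y_1$ for the first $\delta_1$ indices. Let $\gamma_2$ be the sum of the terms of index at least $t+P\delta_1$ in $\gamma+\beta y_1^P$. Find a solution $y_2$ for $\gamma_2$, $\beta\pi^{P\delta_1}$ and $\delta_2$. Then $y=y_1+\pi^{\delta_1}y_2$ is a solution, because
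\[
y^P\equiv y_1^P+\pi^{P\delta_1}y_2^P\pmod p\qquad\text{and}\qquad v(p\beta)\ge t+P\delta .
\]

Suppose the indices of a subproblem meet $k$ of the intervals $[ej,e(j+1))$. Initially $k\le e_K+1$. Division by $\pi_K$ shifts all digits by $e$, so we may divide $\beta$ and $\gamma$ by $\pi_K^{\lfloor t/e\rfloor}$ and work modulo $\pi_K^k$. If $k>1$, we split at the middle boundary between intervals, at a cost of $\sO(kn\log q)$. If $k=1$, we are in $\kappa[x]/(\overline\nu^e)$, where the digits are those of the $\overline\nu$-adic expansion. We then divide by $\overline\nu^{\,t\bmod e}$, work modulo $\overline\nu^{(\delta-1)P+1}$ and halve $\delta$, at a cost of $\sO(P\delta f\log q)$. There are $O(\log N)$ levels of recursion, each costing $\sO(N\log p)$, and at most $e_L$ leaves. Step (4) is covered by Lemma \ref{lem cost subst}.
\end{proof}

\begin{lemma}\label{lem cost orbit}
Step $(5)$ of Algorithm \ref{alg main} has expected cost $O(\cost)$.
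\end{lemma}

\begin{proof}
Compute the maps \eqref{eq affine} of the $g_j$. List the at most $e$ words $g_1^{i_1}\cdots g_l^{i_l}$, $0\le i_j<o_j$, together with their affine maps. This takes $O(e)$ residue operations. We next find the preferred element, a word leading to its coset, and the number $k_0$ of $G_h^0$-orbits in the orbit on $\lambda/W_h$.

Suppose $h$ is free. Put $y=\Pi(d_h(\varphi))$, so that $\Pi(\Omega)$ is the $\tau$-cycle of $y$. We minimize the entries of \eqref{eq tuple} in turn, using Lemma \ref{lem free}.
\begin{enumerate}
\item The words $\bw(\Theta(\tau^jy))$ are the rotations of $\bw(\Theta(y))$ by multiples of $f/o_0$. The least rotation and the period are found in linear time \cite{Bo}. So the best $j$ form a known progression $j_1+\ell_1\Z$.
\item On this progression $D(\tau^jy)$ has a fixed $e$-th power, so it cycles through at most $e$ values. Listing them gives a progression $j_2+\ell_2\Z$.
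\item On that progression $\tau^jy$ cycles through at most $p\le e$ values. Listing them gives $j_3+\ell_3\Z$, and $k_0=\ell_3$.
\item The preferred element is the least element of $d_h(\varphi)\cdot g_0^{j_3}\Gamma$.
\end{enumerate}
Powers of the maps are computed by squaring. In all we use one word $\bw$ and $\sO(e)$ residue operations.

Suppose $h$ is critical, and write $S_h=\sum_{j\le s}c_jY^{p^j}$. Under the trace form of $\lambda/\F_p$, the orthogonal complement of $W_h$ is the set of roots of $\sum_j(c_jY)^{p^{s-j}}$. So Lemma \ref{lem roots} gives a basis of $V_h$ and at most $w$ linear equations for $W_h$. Their coefficients are obtained by transposed multiplication. Gaussian elimination on these rows finds the least element of any coset of $W_h$ in $\sO(F\log p)$ bit operations. There are at most $p^w\le e$ cosets. So we can list the orbit, by applying $g_0$ repeatedly to the $G_h^0$-orbit.

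In both cases the remaining $k_j$ and all $u_j$ of Section \ref{sec stab} are found by inspecting the list of words. We expand $O(\log n)$ words into substitutions, each by $O(\log^2n)$ compositions. Each correction by $\cU_m$ requires one root of an equation $S_h(Y)=a$.
\end{proof}

\begin{theorem}\label{theo main}
Let $\varphi$ be an {\O}ystein polynomial over $K$, known modulo $p^{2w+3}$, that defines an extension $L$ with $[L:\Q_p]=N$. Given the table for $\lambda$, Algorithm \ref{alg main} computes the standard polynomial of $L/K$, an isomorphism from $L$ to the field that it defines, and generators and the order of $\Aut(L/K)$. The output is always correct, and the expected number of bit operations is
\[
O\bigl(N^{1+\varepsilon}\log^{2+\varepsilon}p\bigr),
\]
with a constant depending only on $\varepsilon>0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem ppart}, $H$ is determined by the weights of $\partial_{p^j}\varphi$ for $j\le w$. A term that vanishes modulo $p^c$ has $v(\rho_{p^j})>J$ and is irrelevant.

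For the zeroth step, let $t_0\le e$ be the order of $p$ modulo $e_0$. To compute $a^{(Q-1)/e_0}$, take the norm of $a$ to $\F_{p^{t_0}}$ by doubling, and raise it to the power $(p^{t_0}-1)/e_0$. This takes $\sO(e\log p)$ residue operations. Doing this for $a=d_0$ and $a=\zeta$ gives $\log_\zeta d_0\bmod e_0$ after at most $e$ more products. The two $e$-th roots come from Lemma \ref{lem roots}.

By Proposition \ref{prop correct} there are $O(\log n)$ rounds. Each makes $O(\log n)$ calls to \texttt{clear} and executes step (5) at most once. Lemmas \ref{lem cost subst}, \ref{lem cost clear} and \ref{lem cost orbit} give the bound. The order of the group is $\prod o_j$.
\end{proof}

\subsection*{Distinguished polynomials}
Let $K=\Q_p$ and $\nu=x$. Then $S_h$ is either zero or bijective on $\F_p$. In our notation, the distinguished polynomial of \cite[Definition 6.17]{polred} is selected from the Eisenstein polynomials of $L$ as follows.
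\begin{enumerate}
\item[(a)] Minimize $\log_\zeta d_0$, and then the tuple of residual polynomials.
\item[(b)] Require $d_h=0$ whenever $W_h=\F_p$.
\item[(c)] Take the least sequence $(d_1,d_2,\dots)$, comparing digits by their logarithms.
\end{enumerate}
The place given to the digit $0$ in this order will not matter.

\begin{theorem}\label{theo Qp}
Given an Eisenstein polynomial of degree $n$ over $\Q_p$ and the primitive root $\zeta$, the distinguished polynomial of the extension can be computed deterministically in $\sO(n\log p+\log^2p)$ bit operations.
\end{theorem}

\begin{proof}
If $p\nmid n$, the answer is $x^n+[\zeta^t]p$ with $t=\log_\zeta d_0\bmod\gcd(n,p-1)$. This takes $O(n+\log p)$ products in $\F_p$. Now let $p\mid n$. Then $p\le n$, so we can tabulate logarithms and find all roots in $\F_p$ by trial.

A substitution $b$ multiplies $d_0$ and the coefficients of the residual polynomials by fixed powers of $\omega_b$ \cite[Theorem 5.2]{polred}. Only the coefficients at the at most $w+1$ points on segments of positive slope can change. So we achieve (a) by trying all $\omega\in\F_p^\times$. The polynomials satisfying (a) then form one orbit of a group $\cG'$ with $\cU_1\subseteq\cG'\subseteq\cG_1$, and we know a generator of $\cG'/\cU_1$.

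Since $\cG'$ contains every $\cU_m$, the exact sequence of Proposition \ref{prop exact} restricts to the groups $\cG'\cap\cG_h$. Run Algorithm \ref{alg main} with these groups. Prefer $0$ when $W_h=\F_p$, and otherwise prefer the least element of the orbit in the order of (c), found by listing. Proposition \ref{prop correct} holds for any such rule, and the output satisfies (a) and (b). Suppose another polynomial satisfying (a) and (b) first differs from the output at position $h$. Then $W_h=0$ and the two digits lie in one orbit, so the other digit is larger. Hence the output is distinguished.

Residue operations now take place in $\F_p$. Every composition is modulo $\psi$ or $\psi^2$ for an Eisenstein polynomial $\psi$, and $x^{2nc}\in(\psi^2,p^c)$. So we can compose modulo $x^{2nc}$ over $\Z/p^c$ by \cite{KL} and then reduce. As $c=O(\log n)$, the lemmas above give $\sO(n)$ bit operations in total.
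\end{proof}

\begin{remark}\label{rem final}
When $p\mid e$, Krasner's formula \cite{Kr66} shows that there are at least $p^{N/p}/n$ isomorphism classes with invariants $e,f$. So for fixed $p$ any canonical form needs $\Omega(N)$ bits in the worst case.

We have not removed the randomness from Theorem \ref{theo main} at no cost when $F$ is large. Lemma \ref{lem roots} can be replaced by Gaussian elimination for additive equations, and by the Pohlig--Hellman method with base $\zeta$ for $e$-th roots. This gives a deterministic algorithm at an additional cost of $\sO((F\log p)^3)$. Within that cost one can also dispense with the elliptic curve, by using $a$ in place of $\bw(a)$ in \eqref{eq tuple} and listing Frobenius orbits. The result is a different canonical polynomial.
\end{remark}

\section{An example}\label{sec example}

Let $\varphi=x^4+2x^2+2$ over $\Q_2$. Then $H(m)=\min(4m,2+2m,6+m)$. The critical positions are $4$ and $10$. The regular ones are $6$, $8$ and all $h\ge11$.

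The group $G_4$ is trivial and $S_4(\theta)=\theta^4+\theta^2$. So $G_5$ has order $2$, with generator $g=x+x^2$. Writing $i=\alpha^2+1$, so that $i^2=-1$, we find $\varphi(g(\alpha))=-4i\alpha^3+4\alpha^6$. This has valuation $11$, so $\varphi^g$ first differs from $\varphi$ at the free position $7$, the digit of $4x^3$. The algorithm jumps to that position. The orbit there is $\F_2$, the preferred digit is $0$, and $G_8$ is trivial.

At position $10$ the kernel of $S_{10}(\theta)=\theta^2+\theta$ contributes a new generator. Hence $\varphi$ is standard and $\Aut(L/\Q_2)$ has order $2$. The second branch of Monge's reduction, with $d_7=1$, has been discarded at the first digit where it differs.

\end{document}
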